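\documentclass{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{tikz}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\NP}{\ensuremath{\mathbf{NP}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\makeatletter
\def\ps@pprintTitle{\ps@plain}
\makeatother

\begin{document}

\begin{frontmatter}

\title{Cliques and a short proof of the \NP-hardness of computing the rank of a divisor on a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiss and T\'othm\'er\'esz showed that the Baker--Norine rank of a divisor is \NP-hard to compute, already on simple graphs.
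We give a one-page proof of their theorem, which also shows that the divisor can be taken to be constant.

We join a graph $H$ to an independent set and give every vertex the value $k-1$.
The rank of this divisor is less than $\binom{k+1}{2}$ exactly when $H$ has a clique of size $k$.
The verification uses only the definition of the rank.
\end{abstract}

\end{frontmatter}

\section{Introduction}

In \cite{BN}, Baker and Norine developed a theory of divisors on finite graphs, and proved a Riemann-Roch theorem for it.
The quantity governed by this theorem is the \emph{rank} of a divisor.
Through Baker's specialization lemma \cite{Baker}, it also bounds the dimensions of linear systems on algebraic curves.
It is therefore natural to ask for an efficient way to compute it, a question attributed to H.~Lenstra.

Polynomial algorithms exist in several special cases: for graphs with a bounded number of vertices \cite{Manjunath}, for complete graphs \cite{CLB}, and for comparing the rank with a fixed constant \cite{BS}.
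Kiss and T\'othm\'er\'esz \cite{KT} proved that the general problem is \NP-hard, even on simple graphs.
They start from the feedback arc set problem on Eulerian digraphs, which is hard by a theorem of Perrot and Pham \cite{PP}, and express it as a question on directed chip-firing.
They then simulate the directed game on an undirected multigraph, using a bound of Bj\"orner and Lov\'asz \cite{BL} on the length of terminating games.
A second proof is due to B\'erczi, Hoang and T\'othm\'er\'esz \cite{BHT}, who also obtain hardness of approximation.
They reduce target set selection to computing the distance from recurrent chip-distributions, and reduce this in turn to the distance from non-terminating ones.
Both proofs use gadgets with parallel edges, and reach simple graphs through the theorem of Hladk\'y, Kr\'al' and Norine \cite{HKN} that subdividing all edges preserves the rank.

The aim of this paper is to give a simpler proof of the theorem of Kiss and T\'othm\'er\'esz; we do not address approximation.
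The proof is a single reduction from the clique problem, and it produces a simple graph directly.
The \NP-hardness of the clique problem \cite{Karp} is the only result that it quotes.

The idea is as follows.
Put $k-1$ chips on each vertex of a simple graph with large minimum degree, and remove some chips so as to create a debt that cannot be cleared.
Let vertices in debt borrow from their neighbors, one at a time.
The first $k+1$ borrowers are distinct, and each of them has lost at least $k$ chips, by removal or to earlier borrowers.
At most $\binom{k+1}{2}$ of these losses are due to borrowing, with equality only if the $k+1$ vertices form a clique.
So we can succeed by removing only $k(k+1)-\binom{k+1}{2}=\binom{k+1}{2}$ chips only if such a clique exists.

Several ingredients come from earlier work.
Cools and Panizzut \cite[Section 3]{CP} showed that the constant divisor $k-1$ has rank $\binom{k+1}{2}-1$ on a large complete graph, and the removal of $k,k-1,\dots,1$ chips that we use appears there.
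Our check that this removal works is the argument of \cite[Lemma 3.2]{BN}.
Greedy borrowing is also used in \cite{BN}, and is a relative of Dhar's burning algorithm \cite{Dhar}.
Raising the degrees so that no vertex moves twice is done, with parallel edges, in \cite[Section 3.2]{BHT}.
Once no vertex moves twice, removed chips behave like the partial incentives of threshold models, see \cite{CGRV}.
What we add is the observation that the rank of a constant divisor detects cliques.

\section{Preliminaries}

\subsection{Basic notations}

Graphs are finite, undirected and loopless, and a graph is \emph{simple} if it has no parallel edges.
The letter $G$ always stands for a connected graph.
We write $d(v)$ for the degree of a vertex $v$, and $d(v,S)$ for the number of edges joining $v$ to vertices of a set $S\subseteq V(G)$.
The characteristic vector of $S$ is $\mathbf{1}_S$, and $\mathbf{1}_G$ is the all-one vector.
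The \emph{Laplacian} $L$ of $G$ acts on $z\in\mathbb{Z}^{V(G)}$ by
\begin{equation}\label{eq:laplace}
  (Lz)(v)=\sum_{uv\in E(G)}\bigl(z(u)-z(v)\bigr),
\end{equation}
where the sum runs over the edges at $v$.

A \emph{$k$-clique} is a set of $k$ pairwise adjacent vertices.

\begin{thm}[\cite{Karp}]\label{thm:clique}
  Given a simple graph $H$ and an integer $1\le k\le |V(H)|$, it is \NP-hard to decide whether $H$ has a $k$-clique.
\end{thm}

\subsection{Riemann-Roch theory on graphs}

A \emph{divisor} on $G$ is a vector $f\in\mathbb{Z}^{V(G)}$.
Its \emph{degree} $\deg(f)$ is the sum of its coordinates, and it is \emph{effective} if none of them is negative.
We call $f$ \emph{winnable} if it is linearly equivalent to an effective divisor, that is, if $f+Lz$ is effective for some $z\in\mathbb{Z}^{V(G)}$.

\begin{definition}[\cite{BN}]
  The \emph{rank} of a divisor $f$ is
  $$
    \rank(f)=\min\{\deg(g) : g \text{ is effective and } f-g \text{ is not winnable}\}-1.
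  $$
\end{definition}

\subsection{Chip-firing and the Riemann-Roch theory}

In \cite{KT}, the hardness result is also stated in terms of the chip-firing game of Bj\"orner, Lov\'asz and Shor \cite{BLS}.
This subsection is needed only to recover that version.

A \emph{chip-distribution} is an effective divisor $x$.
A vertex $v$ with $x(v)\ge d(v)$ may be \emph{fired}, which replaces $x$ by $x+L\mathbf{1}_{\{v\}}$.
We call $x$ \emph{non-terminating} if an infinite sequence of such firings starts from $x$.
Let $\dist(x)$ be the least degree of an effective divisor $g$ for which $x+g$ is non-terminating.
Finally, let $K^+(v)=d(v)-1$ for each vertex $v$.

The following duality is due to Baker and Norine.
For completeness we include the standard argument, known as the least action principle.

\begin{prop}[{\cite[Corollary 5.4]{BN}}]\label{prop:dual}
  A chip-distribution $x$ is non-terminating if and only if $K^+-x$ is not winnable.
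  Consequently, $\dist(x)=\rank(K^+-x)+1$.
\end{prop}

\begin{proof}
  If a game stops at the distribution $x+Lz$, then $K^+-x-Lz$ is effective.
  So if $K^+-x$ is not winnable, every game can be continued forever.

  Conversely, let $K^+-x-Lz$ be effective.
  As $L\mathbf{1}_G=0$, we may take $z\ge 0$.
  During a game, let $y(v)$ count the firings of $v$ so far.
  If $y\le z$ and $y(v)=z(v)$, then $(x+Ly)(v)\le (x+Lz)(v)<d(v)$ by \eqref{eq:laplace}, so $v$ cannot be fired next.
  Thus $y\le z$ holds throughout, and the game is finite.

  The formula for $\dist(x)$ follows by applying this to the distributions $x+g$.
\end{proof}

\subsection{\NP-hardness results}

In Section \ref{sec:proof} we prove the theorem of Kiss and T\'othm\'er\'esz in the following slightly stronger form.

\begin{thm}\label{thm:main}
  Computing the rank of a divisor $f$ on a graph $G$ is \NP-hard.
  This remains true if $G$ is simple, $f$ is constant, and $0\le f(v)\le d(v)-1$ for each vertex $v$.
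\end{thm}

For such a divisor, $x=K^+-f$ is a chip-distribution, and $\dist(x)=\rank(f)+1$ by Proposition \ref{prop:dual}.
This gives the chip-firing version.

\begin{coroll}[\cite{KT}]
  It is \NP-hard to compute $\dist(x)$ for a chip-distribution $x$, even on simple graphs.
\end{coroll}

By \cite[Theorem 1.3]{HKN}, the rank of a divisor on a loopless graph equals its rank on the metric graph obtained by giving each edge length one.
Metric graphs are tropical curves, so we also recover the following consequence.

\begin{coroll}[\cite{KT}]
  It is \NP-hard to compute the rank of a divisor on a tropical curve.
\end{coroll}

\section{The rank of a constant divisor is \NP-hard on simple graphs}
\label{sec:proof}

Let $k$ be a positive integer, let
$$
  t=\binom{k+1}{2}=1+2+\dots+k,
$$
and let $H$ be a simple, possibly disconnected graph with at least $t$ vertices.

\begin{definition}\label{def:construction}
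  Let $G$ be obtained from $H$ by adding a set $W$ of $t$ new, pairwise nonadjacent vertices, and joining each of them to every vertex of $H$.
  Let $f=(k-1)\mathbf{1}_G$.
\end{definition}

The graph $G$ is simple and connected, and $d(v)\ge t\ge k$ for each vertex $v$.
In particular, $0\le f(v)\le d(v)-1$.

\begin{lemma}\label{lem:key}
  The graph $H$ has a $k$-clique if and only if $\rank(f)<t$.
\end{lemma}

\begin{proof}
  Suppose first that $\{u_1,\dots,u_k\}$ is a clique of $H$.
  Let $g(u_i)=k+1-i$, and let $g$ be zero elsewhere.
  Then $g$ is effective of degree $t$, so it suffices to show that $f-g$ is not winnable.

  Order the vertices of $G$ by listing $u_1,\dots,u_k$, then $W$, then the rest of $H$ (see Figure \ref{fig:example}).
  Let $p(v)$ be the number of neighbors of $v$ that precede $v$.
  We have $(f-g)(u_i)=i-2$ and $p(u_i)=i-1$, while any other vertex has $(f-g)(v)=k-1$ and $p(v)\ge k$.
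  Hence $(f-g)(v)<p(v)$ for every $v$.
  Given any $z\in\mathbb{Z}^{V(G)}$, let $v$ be the first vertex at which $z$ is maximal.
  No term of \eqref{eq:laplace} is positive, and each neighbor preceding $v$ contributes at most $-1$.
  Therefore
  $$
    (f-g+Lz)(v)\le (f-g)(v)-p(v)<0,
  $$
  and $f-g$ is not winnable.

  Now suppose that $\rank(f)<t$.
  Take an effective divisor $g$ with $\deg(g)\le t$ such that $f-g$ is not winnable.
  For any set $S$ of at most $k$ vertices, the divisor $h=f-g-L\mathbf{1}_S$ is then negative at some vertex $v$.
  This vertex is not in $S$, because for $u\in S$ we have $d(u,S)\le k-1$ by simplicity, and so
  $$
    h(u)=k-1-g(u)+d(u)-d(u,S)\ge d(u)-g(u)\ge t-t=0.
  $$
  Thus $h(v)=k-1-g(v)-d(v,S)$, and we have found a vertex
  \begin{equation}\label{eq:step}
    v\notin S \quad\text{with}\quad d(v,S)\ge k-g(v).
  \end{equation}

  Start from $S=\emptyset$, and add such a vertex to $S$, $k+1$ times in succession.
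  Summing \eqref{eq:step} over these steps, the number of edges spanned by the $k+1$ chosen vertices is at least
  $$
    k(k+1)-\deg(g)\ge 2t-t=\binom{k+1}{2}.
  $$
  Since $G$ is simple, these vertices form a clique.
  At most one of them lies in $W$, so $H$ has a $k$-clique.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[thick,vx/.style={circle,draw,minimum size=7mm,inner sep=0pt,font=\small}]
  \node[vx,label=above:{$-1$}] (a1) at (0,1.7) {$u_1$};
  \node[vx,label=above:{$0$}]  (a2) at (2,1.7) {$u_2$};
  \node[vx,label=above:{$1$}]  (a3) at (4,1.7) {};
  \node[vx,label=below:{$1$}]  (b1) at (0,0) {};
  \node[vx,label=below:{$1$}]  (b2) at (2,0) {};
  \node[vx,label=below:{$1$}]  (b3) at (4,0) {};
  \node at (-1.1,1.7) {$H$};
  \node at (-1.1,0) {$W$};
  \draw[very thick] (a1) -- (a2);
  \foreach \i in {1,2,3} {
    \foreach \j in {1,2,3} {
      \draw[thin] (a\i) -- (b\j);
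    }
  }
\end{tikzpicture}
\caption{The graph $G$ and the non-winnable divisor $f-g$ for $k=2$, when $H$ consists of an edge and an isolated vertex.}
\label{fig:example}
\end{center}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $(H,k)$ be an instance of the problem in Theorem \ref{thm:clique}.
  Add isolated vertices to $H$ until it has at least $t$ vertices; this does not change the answer.
  Since $t\le k^2$, the pair $(G,f)$ of Definition \ref{def:construction} can be built in polynomial time.
  It has all the properties listed in the theorem, and by Lemma \ref{lem:key}, the value of $\rank(f)$ tells us whether $H$ has a $k$-clique.
\end{proof}

\begin{remark}
  The bound $t$ depends only on $k$, and the clique problem is $\mathbf{W[1]}$-hard with parameter $k$ \cite{DF}.
  So the same reduction shows that deciding whether $\rank(f)\le r$ is $\mathbf{W[1]}$-hard with parameter $r$, again for constant divisors on simple graphs.
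\end{remark}

\end{document}
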